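\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem \ref{t:main}}
\newtheorem*{theoremB}{Theorems \ref{t:low} and \ref{t:high}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Transversal matroid subdivisions without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Fink--Rinc\'on and Fink--Olarte, a regular matroid subdivision
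has transversal facets exactly when it is the restriction to the hypersimplex
of a regular mixed subdivision. We remove the regularity hypothesis.
An arbitrary matroid subdivision has transversal facets if and only if it is
cut out by mixed cells which fit together over the hypersimplex.
The stronger assertion, that every such subdivision of the hypersimplex is
the restriction of an entire mixed subdivision, holds in rank at most three
and in corank at most two. It fails in every larger rank and in every larger corank.
\end{abstract}

\maketitle

\section{Introduction}
Fix integers $0<d<n$. This paper concerns the matroid subdivisions of rank $d$
on $[n]$ whose facets are all polytopes of transversal matroids.
We call them \emph{transversal subdivisions}.

Fink and Rinc\'on proved that the regular subdivision $\mc D(A)$ induced by the
tropical maximal minors of a $d\times n$ matrix $A$ is the restriction to the
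hypersimplex $\Delta_{d,n}$ of the regular mixed subdivision defined by the rows of $A$.
They deduced that it is transversal \cite[Theorem 5.3, Corollary 5.6]{FR}.
Fink and Olarte proved the converse: every regular transversal subdivision of
the polytope of a connected matroid is of the form $\mc D(A)$ \cite[Theorem 6.20]{FO}.
The forward construction makes sense without regularity; see \cite{HJS,Ri} for
pointed supports, and Loho--Smith \cite{LS} and Celaya--Loho--Yuen \cite{CLY} for its
relation to matching fields. The proof of the converse uses regularity
essentially, since it finds the rows of $A$ as points of the tropical linear space.

In Section \ref{s:main} we give a characterization valid for all subdivisions.
A \emph{presentation} of a subdivision assigns to each facet a bipartite graph
presenting it, so that two facets use the same matchings on each common basis.

\begin{theoremA}
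Let $\mc D$ be any matroid subdivision of the polytope of a coloop-free matroid $M$.
Then $\mc D$ is transversal if and only if it has a presentation.
In that case it has a presentation which contains every other one,
up to a permutation of $[d]$.
\end{theoremA}

Coloops can be given rows of their own, so the first assertion holds for every $M$.
Geometrically, mixed subdivisions are the subdivisions induced, in the sense of
\cite{BS}, by the summation map $(\Delta_{[n]})^d\to d\cdot\Delta_{[n]}$.
The theorem says that the transversal subdivisions of $\Delta_{d,n}$ are all
induced by the part of this map lying over $\Delta_{d,n}$.
It follows that a matroid with a transversal subdivision is itself transversal
(Corollary \ref{c:union}), which was shown for regular subdivisions in \cite{FO}.
As in \cite{FO}, the proof keeps track of the maximal presentations of the cells,
which we study in Section \ref{s:faces}. A monodromy argument takes the place
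of the tropical linear space.

One would most like the regular statement to hold verbatim, with an entire mixed
subdivision. Sections \ref{s:low} and \ref{s:high} locate the rank and the
corank at which this stops being true.

\begin{theoremB}
If $d\le3$ or $n-d\le2$, every transversal subdivision of $\Delta_{d,n}$ is the
restriction of a mixed subdivision of $d\cdot\Delta_{[n]}$.
If $d\ge4$ and $n-d\ge4$, or if $d\ge7$ and $n-d=3$, some transversal
subdivision of $\Delta_{d,n}$ is not.
\end{theoremB}

This decides every pair $(d,n)$ except $(4,7)$, $(5,8)$ and $(6,9)$, which we
leave open. Finally, Proposition \ref{p:LS} applies one of our examples to a
conjecture of Loho and Smith on polyhedral matching fields.

\subsection{Conventions}
We mostly follow the notation of \cite{FR}. A \emph{graph} is a subset
$G\subseteq[d]\times[n]$. Elements of $[n]$ are \emph{columns}, and the word \emph{row}
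refers both to $i\in[d]$ and to its set of neighbours $J_i(G)$.
We write $J_I(G)$ and $I_j(G)$ for the neighbours of $I\subseteq[d]$ and of $j\in[n]$.
A \emph{matching} covers all of $[d]$; a \emph{partial matching} need not.
We identify a matroid with its polytope. The \emph{facets} of a subdivision are
its maximal cells, and $\face_u$ is the face minimizing $u$.
We put $x(X)=\sum_{j\in X}x_j$ and $\Delta_X=\conv\{e_j:j\in X\}$.

\section{Transversal matroids and their faces}\label{s:faces}
In this section we recall some facts about presentations, and describe how they
change on passing to a face.

\subsection{Presentations}
The bases of the transversal matroid $M(G)$ are the column sets of the matchings
in $G$, and $G$ is a \emph{presentation} of $M(G)$. By \cite[Corollary 5.2]{FR},
\begin{equation}\label{e:PG}
M(G)=P_G\cap\Delta_{d,n},\qquad\text{where } P_G=\textstyle\sum_i\Delta_{J_i(G)}.
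\end{equation}
By Hall's theorem, $M(G)$ is nonempty and coloop-free if and only if
\begin{equation}\label{e:hall}
|J_I(G)|>|I|\quad\text{for every nonempty }I\subseteq[d].
\end{equation}
In that case every edge $(i,j)$ lies in a matching: take one avoiding $j$ and reassign $i$.

Let $r^*_N$ and $\cl^*_N$ be the rank function and closure operator of the dual
of a matroid $N$. Thus $\min_{x\in N}x(X)=|X|-r^*_N(X)$, and the flats of $N^*$
are the complements of the unions of circuits of $N$.
The word \emph{closure} always refers to $\cl^*$.
The following facts are classical \cite{BW,Bo,BD}; see also \cite{Bon}.

\begin{proposition}\label{p:classical}
Let $G$ present a coloop-free matroid $N$.
\begin{enumerate}
\item[(a)] A flat $X$ of $N^*$ contains exactly $|X|-r_N^*(X)$ rows of $G$.
\item[(b)] Replacing any rows of $G$ by their closures gives a presentation of $N$.
Replacing all of them gives the \emph{maximal presentation}, which up to the order
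of its rows depends only on $N$.
\end{enumerate}
\end{proposition}

Let $\mc X(N)$ be the set of rows of the maximal presentation, and let $m_N(X)$
be the multiplicity of $X\in\mc X(N)$. Every presentation of $N$ has exactly
$m_N(X)$ rows with closure $X$.

\subsection{Restriction to faces}
In this subsection $N$ is transversal and $Q=\face_uN$ is a coloop-free face.
If $R$ is a row of a presentation $G$ of $N$, let $R|_Q$ be the subset of $R$ on which
$u_j$ is least. Let $G|_Q$ be the graph with these rows.

\begin{lemma}\label{l:restrict}
The graph $G|_Q$ presents $Q$, and is the union of the matchings of $G$ on bases
of $Q$. In particular, restriction is independent of $u$ and is transitive.
\end{lemma}

\begin{proof}
A relative interior point $x$ of $Q$ has all $x_j<1$, so by \eqref{e:PG} the
polytopes $N$ and $P_G$ agree near $x$. Hence $x$ minimizes $u$ on $P_G$.
It follows that a matching of $G$ is on a basis of $Q$ exactly when it lies in $G|_Q$.
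So $G|_Q$ presents $Q$. Each of its edges lies in a matching since $Q$ is coloop-free.
\end{proof}

Taking $Q=N$ shows the following.
\begin{equation}\label{e:constant}
\text{If $u$ is constant on $Q$, then $u_j$ is constant on each row of any presentation of $Q$.}
\end{equation}
Define $\phi_{NQ}:\mc X(N)\to\mc X(Q)$ by $\phi_{NQ}(X)=\cl^*_Q(X|_Q)$.

\begin{lemma}\label{l:phi}
If $R$ is a row of a presentation of $N$ and $X=\cl^*_NR$, then
$R|_Q=R\cap X|_Q$ and $\cl^*_Q(R|_Q)=\phi_{NQ}(X)$.
The maps $\phi$ are compatible with composition, and
$m_Q(X')=\sum_{\phi_{NQ}(X)=X'}m_N(X)$.
\end{lemma}

\begin{proof}
Let $G$ be the presentation and $\bar G\supseteq G$ the maximal one.
By Lemma \ref{l:restrict}, $G|_Q\subseteq\bar G|_Q$, which gives the first equation.
Closing up these two presentations of $Q$ gives nested maximal presentations,
which must be equal. This is the second equation, and the remaining claims follow from it.
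\end{proof}

Define the \emph{height} $h(N,X)=(r^*_N(X),-|X|)$, and order heights lexicographically.

\begin{lemma}\label{l:height}
Let $X'=\phi_{NQ}(X)$. If $r^*_N(X')=r^*_Q(X')$ then $X=X'$.
Otherwise $h(N,X)>h(Q,X')$.
\end{lemma}

\begin{proof}
Since $r_Q^*\le r_N^*$, we have
\begin{equation}\label{e:chain}
r^*_Q(X')=r^*_Q(X|_Q)\le r^*_Q(X)\le r^*_N(X).
\end{equation}
If equality holds throughout then $X\subseteq X'$. This proves the second claim.

Suppose that $r^*_N(X')=r^*_Q(X')$. Then $X'$, being a flat of $Q^*$, is a flat of $N^*$.
By Proposition \ref{p:classical}(a) it contains equally many rows of the maximal
presentation $\bar G$ of $N$ and of $\bar G|_Q$. Rows only shrink under restriction,
so $X|_Q\subseteq X'$ forces $X\subseteq X'$. By \eqref{e:chain} these two flats of
$N^*$ have the same rank, so they are equal.
\end{proof}

\section{Presentations of matroid subdivisions}\label{s:main}
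Throughout this section $\mc D$ is a matroid subdivision of a coloop-free matroid $M$.

\begin{definition}
A \emph{presentation} of $\mc D$ is a family of graphs $G_N$ with $M(G_N)=N$, one
for each facet $N$, such that $G_N$ and $G_{N'}$ contain the same matchings on
each common basis of $N$ and $N'$.
\end{definition}

\begin{theorem}\label{t:main}
The subdivision $\mc D$ is transversal if and only if it has a presentation.
In that case it has a presentation $(G_N)$ such that every presentation $(G'_N)$
satisfies $G'_N\subseteq G_N$ for all $N$, after a single permutation of $[d]$.
\end{theorem}

A \emph{local system} on a set of cells consists of a finite set $S(N)$ for each
cell, together with bijections $S(N)\to S(Q)$ for $N\supseteq Q$ which are
compatible with composition. A \emph{section} is a family of elements $s_N\in S(N)$
which correspond under these bijections.

\begin{lemma}\label{l:monodromy}
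Let $U$ be a convex subset of $M$ which is open in $M$. In a local system on the
cells meeting $U$, each element of each $S(N)$ belongs to a unique section.
\end{lemma}

\begin{proof}
Glue the spaces $(N\cap U)\times S(N)$ along the given bijections. The result is a
covering space of $U$, being trivial over the open star of each cell.
A covering space of a convex set is trivial.
\end{proof}

Let $\mc P$ be the set of coloop-free cells of $\mc D$. These are the cells meeting
the convex set $\Omega=\{x\in M:x_j<1\text{ for all }j\}$, and they include the facets.
By Lemma \ref{l:restrict}, a presentation of $\mc D$ determines a graph
$G_Q=G_N|_Q$ for each $Q\in\mc P$, independently of the facet $N\supseteq Q$.

\begin{proof}[Proof of Theorem \ref{t:main}]
A subdivision with a presentation is transversal by definition.
Assume that $\mc D$ is transversal, so that every cell of $\mc P$ is transversal.

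A \emph{pair} will mean $(N,X)$ with $N\in\mc P$ and $X\in\mc X(N)$.
Write $(N,X)\succeq(Q,X')$ if $N\supseteq Q$ and $\phi_{NQ}(X)=X'$.
A \emph{stratum} is the set of pairs with a given $X$ and a given value of $r_N^*(X)$.
List the strata in weakly decreasing order of height. By Lemma \ref{l:height}, if
$(N,X)\succeq(Q,X')$ then the first pair lies in the same stratum as the second
or in an earlier one.

Let $\mc U$ be the union of an initial segment of the list. We construct by induction
a set $S(N,X)$ of size $m_N(X)$ for each pair in $\mc U$, a map $s\mapsto s|_Q$
from $S(N,X)$ to $S(Q,X')$ for each relation $(N,X)\succeq(Q,X')$ in $\mc U$, and a
set $R(s)$ with $\cl^*_NR(s)=X$ for each $s\in S(N,X)$. They are to satisfy:
\begin{enumerate}
\item[(P1)] The maps are compatible with composition. If $(Q,X')\in\mc U$ and
$N\supseteq Q$, then $\coprod_{\phi_{NQ}(X)=X'}S(N,X)\to S(Q,X')$ is a bijection.
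\item[(P2)] Let $N\in\mc P$. In its maximal presentation, for each $(N,X)\in\mc U$,
replace the copies of $X$ by the sets $R(s)$ with $s\in S(N,X)$.
The result still presents $N$. We call it the \emph{current} presentation.
\item[(P3)] $R(s|_Q)=R(s)|_Q$.
\end{enumerate}

Let the next stratum be $\{(Q,X):Q\in\mc K\}$, with $r^*_Q(X)=k$ for $Q\in\mc K$.
Lemmas \ref{l:phi} and \ref{l:height} give a dichotomy for $N\supseteq Q\in\mc K$.
If $r^*_N(X)=k$, then $N\in\mc K$, the only preimage of $X$ under $\phi_{NQ}$ is $X$,
and $m_N(X)=m_Q(X)$. If $r^*_N(X)>k$, then $(N,X'')\in\mc U$ for every preimage $X''$ of $X$.

\smallskip\noindent\emph{Case 1: $r_M^*(X)=k$.}
Only the first alternative occurs. Put $S(Q,X)=[m_Q(X)]$, use identity maps, and
let $R(s)=X$. Then (P1) and (P2) are clear, and (P3) follows from \eqref{e:constant}.

\smallskip\noindent\emph{Case 2: $r_M^*(X)>k$.}
Let $Y=[n]\setminus X$. For $Q\in\mc K$, let $T(Q)=Q|Y\oplus Q/Y$ be the face of $Q$
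minimizing $x(X)$. It is coloop-free because $Y$ is a union of circuits of $Q$.
Restriction from $Q$ to $T(Q)$ fixes the rows contained in $X$, and replaces the
others by subsets of $Y$. Moreover $X$ is a flat of both $Q^*$ and $T(Q)^*$, and
these matroids agree on $X$. So the maximal presentations of $Q$ and $T(Q)$ have the
same rows inside $X$. In particular $T(Q)\in\mc K$. Put
\[\mc N(Q)=\{N\supseteq T(Q):r^*_N(X)>k\}.\]
Intersect $M$ with the halfspace $x(X)<|X|-k$ and with a small open ball around a
relative interior point of $T(Q)$. The resulting convex set is nonempty since
$r^*_M(X)>k$, and $\mc N(Q)$ is the set of cells meeting it. By (P1), the sets
\[\textstyle\coprod_{\phi_{N,T(Q)}(X'')=X}S(N,X''),\qquad N\in\mc N(Q),\]
form a local system. Define $S(Q,X)$ to be its set of sections.
It has size $m_Q(X)$ by Lemmas \ref{l:phi} and \ref{l:monodromy}.

If $Q\supseteq Q'$ both lie in $\mc K$, then $T(Q)\supseteq T(Q')$.
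Hence $\mc N(Q)\subseteq\mc N(Q')$, and by the dichotomy the two local systems agree
on $\mc N(Q)$. Map each section to its unique extension to $\mc N(Q')$.
If instead $(N,X'')\succeq(Q,X)$ with $(N,X'')\in\mc U$, then $N\in\mc N(Q)$, and we
map $s\in S(N,X'')$ to the unique section containing it.
Property (P1) follows from Lemma \ref{l:monodromy}.

For a section $s=(s_N)$, put $R(s)=R(s_N)|_{T(Q)}$. This is independent of $N$,
by (P3) for $\mc U$ and the connectedness of $\mc N(Q)$ under inclusion.
It has closure $X$ by Lemma \ref{l:phi}.

We check (P2) for $Q\in\mc K$. Let $G$ be the current presentation of $Q$ before this step.
Members of $\mc X(Q)$ properly contained in $X$ have smaller height than $X$, so
the rows of $G$ inside $X$ are still those of the maximal presentation.
Take any $N\in\mc N(Q)$, restrict its current presentation to $T(Q)$, and close up
each row whose closure is not $X$. This gives a presentation of $T(Q)$.
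Its rows inside $X$ are those of $G$, with the copies of $X$ replaced by the sets $R(s)$.
Thus, both before and after this replacement, the sets onto which the rows inside $X$
can be matched are the bases of $Q/Y$. So the replacement does not change $M(G)$.

For (P3), recall that restriction from $Q$ to $T(Q)$ fixes rows inside $X$.
If $s\in S(N,X'')$ comes from $\mc U$, this gives
$R(s|_Q)=R(s)|_{T(Q)}=R(s)|_Q$. If $s\in S(Q,X)$ and $Q\supseteq Q'\in\mc K$,
then for any $N\in\mc N(Q)$ it gives
\[R(s|_{Q'})=R(s_N)|_{T(Q')}=R(s)|_{T(Q')}=R(s)|_{Q'}.\]
This completes the induction.

\smallskip
Once every stratum has been treated, the $d$-element sets $\coprod_XS(N,X)$ form a
local system on $\mc P$. By Lemma \ref{l:monodromy} applied to $\Omega$, it has
exactly $d$ sections $s^1,\dots,s^d$. Let $G_N$ be the graph with rows
$R(s^1_N),\dots,R(s^d_N)$. It presents $N$ by (P2), and $G_N|_Q=G_Q$ by (P3).
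The cells of $\mc P$ having a given basis $B$ are those which meet the intersection
of $\Omega$ with a small ball around that vertex, so they are connected under inclusion.
By Lemma \ref{l:restrict} their graphs all contain the same matchings on $B$.
Hence $(G_N)$ is a presentation of $\mc D$.

Finally, let $(G'_N)$ be any presentation, and let $S'(N,X)\subseteq[d]$ index the
rows of $G'_N$ with closure $X$. With inclusions as maps, these sets satisfy (P1).
We define, stratum by stratum, bijections $S'(N,X)\to S(N,X)$ which commute with
the maps and satisfy $J_i(G'_N)\subseteq R(s)$ when $i\mapsto s$.
In Case 1 use the increasing bijection onto $[m_Q(X)]$.
In Case 2 each $i\in S'(Q,X)$ determines a section over $\mc N(Q)$ through the
earlier bijections, and the containment is inherited by Lemma \ref{l:phi}.
In the end each $i\in[d]$ corresponds to one of $s^1,\dots,s^d$, and this is the
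required permutation.
\end{proof}

\begin{corollary}\label{c:union}
If $(G_N)$ is any presentation of $\mc D$, then $\bigcup_NG_N$ presents $M$.
In particular, a matroid with a transversal subdivision is transversal.
\end{corollary}

\begin{proof}
Every basis of $M$ has a matching in the union. It remains to show that at most
$|Y|-1$ rows of the union meet any circuit $Y$ of $M$.
The face $F=M|Y\oplus M/Y$ is coloop-free. By \eqref{e:constant}, in each cell of
$\mc P$ inside $F$, exactly $|Y|-1$ rows lie in $Y$ and the others avoid $Y$.
These cells are connected under inclusion and cover $F$, so there is a single set
$I$ of $|Y|-1$ rows which is matched into $Y$ on every basis of $F$.

Suppose that row $i$ of the union meets $Y$. Among the matchings in the graphs $G_N$
which send $i$ into $Y$, choose $\lambda$ with basis $B$ such that $|B\cap Y|$ is largest.
If $B$ is not a basis of $F$, then by convexity $Y$ has rank greater than $|B\cap Y|$
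in some facet $N$ having $B$ as a basis. So the part of $\lambda$ ending in $Y$ has an
augmenting path in $G_N\cap([d]\times Y)$. Augment along it, and drop the old edge of
$\lambda$ at the row where the path ends. This contradicts the choice of $\lambda$.
Hence $B$ is a basis of $F$, and $i\in I$.
\end{proof}

\section{Mixed subdivisions in low rank}\label{s:low}
We regard the cells of a subdivision $\mc S$ of $\Delta_{[d]}\times\Delta_{[n]}$
without new vertices as graphs. By the Cayley trick \cite{HRS}, giving $\mc S$ is
equivalent to giving the mixed subdivision of $d\cdot\Delta_{[n]}$ with cells $P_G$,
or the mixed subdivision of $n\cdot\Delta_{[d]}$ with cells $W_G=\sum_j\Delta_{I_j(G)}$.
We say that $\mc S$ \emph{extends} a subdivision $\mc D$ of $\Delta_{d,n}$ if every
facet of $\mc D$ is $M(G)$ for some cell $G$ of $\mc S$.
By \eqref{e:PG}, this says that $\mc D$ is the restriction of the first mixed subdivision.

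\begin{theorem}\label{t:low}
If $d\le3$ or $n-d\le2$, every transversal subdivision of $\Delta_{d,n}$ extends.
\end{theorem}

\begin{proof}
Every matroid subdivision of $\Delta_{2,n}\cong\Delta_{n-2,n}$ is regular \cite{Ka},
and $\Delta_{1,n}$ and $\Delta_{n-1,n}$ are simplices. In these cases the theorems of
\cite{FO} and \cite{FR} quoted in the introduction apply, after the infinite entries
of $A$ are replaced by large numbers. So let $d=3$, and let $(G_N)$ be a presentation
given by Theorem \ref{t:main}.

If $G$ is connected then $W_G$ is a lattice polygon. Each of its faces is a sum of
faces of the simplices $\Delta_{I_j(G)}$, and so is \emph{labelled} by a subgraph of $G$.
For $c\in\{0,1\}^3$ let $U_c=\{w\in n\cdot\Delta_{[3]}:w_i>c_i\text{ for all }i\}$.
A \emph{$c$-tiling} is a set of connected graphs whose polygons meet $U_c$, such that
\begin{enumerate}
\item[(i)] the sides of the polygons which meet $U_c$ are paired off, with paired
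sides having equal labels and their polygons lying on opposite sides;
\item[(ii)] some generic point of $U_c$ lies in exactly one polygon.
\end{enumerate}
By (i) the number of polygons containing a generic point of $U_c$ is constant, so (ii)
holds for all such points. A $(0,0,0)$-tiling is thus a side-to-side tiling with
consistent labels, that is, a mixed subdivision of $n\cdot\Delta_{[3]}$.
It suffices to find one containing all the $G_N$.

We first show that $(G_N)$ is a $(1,1,1)$-tiling. Let $K_G\subseteq\R^3\times\R^n$
be the cone spanned by the vectors $(e_i,e_j)$ with $(i,j)\in G$. Its slices at
$w=\one$ and at $x=\one$ are $P_G$ and $W_G$. Consider the convex set
\[\Theta=\{(w,x):\textstyle\sum w_i=\sum x_j,\ 0<x_j<w_i\text{ for all }i,j\}.\]
If $K_G$ meets $\Theta$, then $G$ has no isolated column and satisfies \eqref{e:hall},
because $w(I)\le x(J_I(G))$ on $K_G$. Then $P_G$ meets the interior of $\Delta_{3,n}$.
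Raising each $x_j$ to $1$, using all the edges at $j$, shows that $W_G$ meets $U_\one$.
Therefore the facets of $K_{G_N}$ meeting $\Theta$ are the cones of the graphs $G_Q$,
for $Q\subseteq N$ an interior cell of codimension one.
They are paired off on opposite sides, as the corresponding facets of the polytopes $N$ are.
So the number of cones containing a generic point of $\Theta$ is constant, and the
slice $w=\one$ shows that it is one. The slice $x=\one$ now gives (i) and (ii).

By symmetry it remains to enlarge a $c$-tiling with $c_1=1$ to a $c'$-tiling, where
$c'=(0,c_2,c_3)$. Draw $w_1$ vertically, with $e_2-e_1$ pointing down and left and
$e_3-e_1$ pointing down and right. Let $\sigma$ be the closed bottom side of $U_c$.
The polygons containing a point of $\sigma$ are linked through paired sides. So if
the point is a vertex of one of them, it is a vertex of all, with the same label.

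Consider the vertices and sides which lie in the line $w_1=1$ and meet $\sigma$.
Call the components of their union \emph{gaps}; a gap may be a single point.
In the label of such a face, row $1$ has exactly one neighbour $j$, and $j$ has no
other neighbour. The column $j$ is constant along a gap.
For each side in the gap, with label $G$, add the parallelogram $G\cup\{(2,j)\}$.
At the right end of the gap, with label $V'$, add the triangle $V'\cup\{(2,j),(3,j)\}$.
These cells fit together with equal labels to form a trapezoid whose top is the gap
and whose bottom lies in $w_1=0$. Its left and right sides are labelled
$V\cup\{(2,j)\}$ and $V'\cup\{(3,j)\}$, where $V$ labels the left end of the gap.
Discard the new cells which miss $U_{c'}$.

We check (i). Horizontal sides are paired by construction. Suppose that a side of an
old polygon descends from a vertex $v\in\sigma$, with the polygon on its left.
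Then $v$ is the left end of a gap. The polygon also has points above the line, so by
convexity the side descends to the left. Its label is therefore $V\cup\{(2,j)\}$, and we
pair it with the left side of the trapezoid. Conversely, if the left side of a trapezoid
meets $U_{c'}$, then $\sigma$ continues to the left of the gap, and the old polygon
covering this part of $\sigma$ has such a descending side. Right sides are treated in the same way.

The only other side which can meet $U_{c'}$ and miss $U_c$ is one crossing the line
$w_1=1$ at an endpoint of $\sigma$. Up to exchanging rows $2$ and $3$, it joins
$(2,n-2,0)$ to $(0,n-2,2)$, and $c_3=1$. In its label exactly two columns are adjacent
to rows $1$ and $3$. Join both to row $2$ as well, and add the resulting triangle.
It lies on the far side of the segment, and its other two sides miss $U_{c'}$.
Now (i) holds. So does (ii), since no new polygon meets $U_c$.
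\end{proof}

\section{Subdivisions which do not extend}\label{s:high}
In this section we prove the complementary result.

\begin{theorem}\label{t:high}
If $d\ge4$ and $n-d\ge4$, or if $d\ge7$ and $n-d=3$, then some transversal
subdivision of $\Delta_{d,n}$ does not extend.
\end{theorem}

We start from a regular subdivision with several degenerate cycles, and triangulate the
cycles inconsistently. An extra row keeps the conflict away from the hypersimplex,
a device suggested by \cite[Example 4.7]{FR}.

\subsection{The construction}
The cells of the regular subdivision $\mc S(A)$ of $\Delta_{[d]}\times\Delta_{[n]}$
are the graphs $\{(i,j):x_i+a_{ij}=y_j\}$, for \emph{potentials} $(x,y)$ satisfying
$x_i+a_{ij}\ge y_j$ for all $i,j$.

Each example below specifies a graph $\Sigma$, with a distinguished row $0$ whose four
edges have weights $0<\alpha_1<\alpha_2<\alpha_3$. The matrix $A$ has these entries in
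row $0$, is zero on the other edges of $\Sigma$, and is sufficiently large outside
$\Sigma$. We take its nonzero entries to be linearly independent over $\mathbb Q$.
To \emph{lengthen} a column $z$ is to add $p\ge0$ columns $s_1,\dots,s_p$ and $p$ rows
$\{z,s_t\}$. This replaces $z$ by a series class.

\begin{example}\label{x:one}
Take columns $a,b,f_i,g_i$ and rows $i=\{a,b,f_i,g_i\}$ for $i=1,2,3$, with these
indices read cyclically. Let row $0$ have weight $0$ at $a$ and $\alpha_i$ at $f_i$.
Lengthen $z=g_2$, and add $q\ge0$ columns adjacent only to row $1$. Thus $(d,n)=(4+p,8+p+q)$.

Let $H=\{1,2,3\}\times\{a,b\}$, let $C_k$ be its cycle avoiding row $k$, and let
$\mu_k=\{(k+1,a),(k+2,b)\}$. Let $G_k$ be the cell with potential $\alpha_k$ on row $k$
and on $f_k,g_k$, and $0$ on the other original vertices.
\end{example}

\begin{example}\label{x:two}
Take columns $u_1,\dots,u_4$. For each edge $e$ of the complete graph $K_4$ on them,
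take a column $l_e$ and a row $e$ with neighbours $e\cup\{l_e\}$.
Let row $0$ have weight $0$ at $u_4$ and $\alpha_i$ at $u_i$ for $i\le3$.
Lengthen one column $z=l_e$. Thus $(d,n)=(7+p,10+p)$.

Let $H=\{(e,u):u\in e\}$, and think of $(e,u)$ as an orientation of $e$ towards $u$.
Let $C_k\subseteq H$ be the hexagon given by the triangle of $K_4$ avoiding $u_k$.
Orient the four triangles as the boundary of a tetrahedron, and let $\mu_k\subseteq C_k$
be the corresponding partial matchings.
For $k\le3$, let $G_k$ be the cell with potential $\alpha_k$ on $u_k$ and on $e$ and $l_e$
for all $e\ni u_k$. Let $G_4$ be the cell with potential $-\alpha_1$ on $u_4$ and on row $0$.
The other original vertices have potential $0$.
\end{example}

In both examples the added rows and columns take the potential of the vertex to which
they are attached. Each $G_k$ is a connected subgraph of $\Sigma$ whose only cycle is $C_k$.
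Its rows have degree at least two, and those on $C_k$ have degree at least three.
Write $\bar\mu_k=C_k\setminus\mu_k$. Call a maximal cell of $\mc S(A)$ \emph{visible} if it
satisfies \eqref{e:hall}, that is, if it gives a facet of $\mc D(A)$.

\begin{lemma}\label{l:visible}
A visible cell contains at most one cycle, and any such cycle is one of the $C_k$.
\end{lemma}

\begin{proof}
A cycle in a cell has alternating weight zero, so it uses only zero entries and lies in $H$.
Suppose the lemma fails. In Example \ref{x:one} the cell then contains $H$. Normalize the
potentials to vanish on $H$; then $J^+=\{j:y_j>0\}$ is contained in $\{s_1,\dots,s_p\}$.
In Example \ref{x:two} the cell connects all the $u_i$ within $H$, and we normalize $y$ to
vanish on them; then $J^+$ consists of columns $l_e$ and $s_t$.

In either case each column of $J^+$ has a zero entry in a row of its own, namely
$\{z,s_t\}$ or $e$. These rows have $x_i>0$, so all their neighbours in the cell lie
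in $J^+$. By \eqref{e:hall}, $J^+$ is empty. Since $x_0\ge0$, row $0$ can now be adjacent
only to the column where its entry is zero. This contradicts \eqref{e:hall}.
\end{proof}

A visible cell $G\supseteq C_k$ is an iterated pyramid over the circuit $C_k$.
It is triangulated by the trees obtained by deleting one edge of $\bar\mu_k$.
By Lemma \ref{l:visible} these triangulations agree on common faces, so together with the
visible trees they form a simplicial complex. The polytopes $P_T$ of its trees $T$ form
a polyhedral complex covering $\Delta_{d,n}$. Let $\mc D$ be its restriction to
$\Delta_{d,n}$, which is a transversal subdivision by \eqref{e:PG}.
Every tree obtained from $G_k$ has all row degrees at least two, so it satisfies
\eqref{e:hall} and gives a facet of $\mc D$.

\subsection{The obstruction}
Two partial matchings with the same endpoints have the same barycentre in
$\Delta_{[d]}\times\Delta_{[n]}$. Hence every subdivision $\mc S$ has the following property.
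\begin{enumerate}
\item[$(*)$] If cells $G,G'$ contain respectively partial matchings $\mu,\mu'$ with the
same endpoints, then both cells contain $\mu\cup\mu'$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:high}]
Suppose that $\mc S$ extends $\mc D$. For each facet $M(T)$, let $T'$ be the cell of $\mc S$
presenting it. By $(*)$ these graphs form a presentation of $\mc D$.
Since the entries outside $\Sigma$ are large, $M=M(\Sigma)$ is a union of facets of $\mc D$.
By Corollary \ref{c:union}, we may renumber the rows of $\mc S$ so that the graphs $T'$ of
all these facets lie in the maximal presentation of $M$ containing $\Sigma$.

Let $\bar\Sigma$ be obtained from $\Sigma$ by adding $s_1,\dots,s_p$ to every row
containing $z$, and in Example \ref{x:two} also enlarging row $0$ to $[n]$.
Before any rows or columns are added, $M\setminus z$ is coloop-free, and the complement
of each row is a circuit, except for row $0$ in Example \ref{x:two}.
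Series and parallel extension take unions of circuits to unions of circuits, so the rows
of $\bar\Sigma$ are flats of $M^*$. Thus $T'\subseteq\bar\Sigma$ for every tree $T$
obtained from a $G_k$. We will show in both examples that
\begin{equation}\label{e:one}
\text{some cell of $\mc S$ contains $\mu_k$, and none contains $\bar\mu_k$.}
\end{equation}
By $(*)$ it suffices to find a cell containing $\mu_k$ but not $\bar\mu_k$.

\smallskip\noindent\emph{Example \ref{x:one}.}
Let $T=G_k\setminus\{(k+2,a)\}$ and $B=\{f_k,g_k,s_1,\dots,s_p\}$. The sets
$B\cup\{a,g_{k+2}\}$ and $B\cup\{b,g_{k+1}\}$ are bases of $M(T)$. In $\bar\Sigma$,
every matching on the first uses $(k+1,a)$, and every matching on the second uses $(k+2,b)$.
So $\mu_k\subseteq T'$. If $T'$ also contained $(k+2,a)$, then $B\cup\{a,g_{k+1}\}$ would
be a basis, although it misses row $k+2$ of $T$. This proves \eqref{e:one}.

Now $\mc S$ subdivides the prism $H$. A maximal cell of the prism containing $\mu_3$ also
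contains $(3,a)$ or $(3,b)$, and hence contains $\bar\mu_1$ or $\bar\mu_2$.
This contradiction is the familiar one for a prism with cyclically chosen diagonals.

\smallskip\noindent\emph{Example \ref{x:two}.}
Let $T$ be a tree obtained from $G_k$. Its row $0$ is $\{u_k,u_4\}$ if $k\le3$, and
$\{u_1,u_4\}$ if $k=4$. Let $e$ be any other edge of $K_4$, and choose a neighbour
$v\notin e$ of row $0$. Let $L=[n]\setminus\{u_1,\dots,u_4\}$, so that $L\cup\{v\}$ is a basis.
Let $L_e$ consist of $l_e$, together with the $s_t$ if $l_e=z$.
In $\bar\Sigma$, row $e$ lies in $e\cup L_e$, and $|L_e|-1$ further rows lie in $L_e$.
Hence, for $u\in e$, a presentation of $M(T)$ inside $\bar\Sigma$ contains $(e,u)$ if and
only if $(L\setminus\{l\})\cup\{u,v\}$ is a basis for some $l\in L_e$.
So $T$ and $T'$ contain the same edges of $H$ at row $e$. This proves \eqref{e:one}.

It also shows that any two disjoint edges $(e,u),(e',u')$ of $H$ lie in a common $T'$.
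If $e$ and $e'$ meet, both edges lie in some $C_k$. Otherwise we may assume $u_4\in e'$;
then $u=u_k$ with $k\le3$, and both edges lie in $G_k$.
In either case delete from $G_k$ an edge of $\bar\mu_k$ other than these two.
As $H$ has no $4$-cycle, $T'$ does not contain both $(e,u')$ and $(e',u)$. So by $(*)$,
\begin{equation}\label{e:two}
\text{no cell contains both $(e,u')$ and $(e',u)$, for disjoint edges $(e,u),(e',u')\in H$.}
\end{equation}

Restrict $\mc S$ to the face given by the six rows $e$ and the four columns $u_t$.
Put $\epsilon_t=\{u_t,u_{t+1}\}$, with indices modulo $4$. Let $G$ be a maximal cell
containing the barycentre of the subface with rows $\epsilon_1,\dots,\epsilon_4$.
By Birkhoff's theorem, $G$ contains a bijection $\nu$ from these rows to the columns.
Suppose that $\nu(\epsilon_t)\notin\epsilon_t$, say $\nu(\epsilon_t)=u_{t+2}$;
the other case is its mirror image. Then \eqref{e:two} forces
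$\nu(\epsilon_{t+1})=u_{t+3}$, and likewise $\nu(\epsilon_{t+2})=u_t$.
This violates \eqref{e:two} for $\epsilon_t$ and $\epsilon_{t+2}$.
Hence $\nu\subseteq H$, and $\nu$ is a cyclic orientation of the $4$-cycle.

Each diagonal $e$ has a neighbour $u$ in $G$. If $u\notin e$, then the edge of the $4$-cycle
leaving $u$ has its head in $e$, again violating \eqref{e:two}. So $G$ orients both diagonals.
Each of them closes a directed triangle, and the two triangles traverse their common edge
in the same direction. Any two of the $\mu_k$ traverse their common edge in opposite
directions. Thus $G$ contains some $\bar\mu_k$, contradicting \eqref{e:one}.
\end{proof}

\subsection{Matching fields}
A \emph{matching field} $\Lambda$ consists of one matching on each $d$-subset of $[n]$ \cite{SZ}.
It is \emph{linkage} if its matchings inside any $d+1$ columns have a tree as their union.
It is \emph{polyhedral} if it is the set of matchings in a triangulation of
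$\Delta_{[d]}\times\Delta_{[n]}$. Two forests are \emph{compatible} if they do not contain
different partial matchings with the same endpoints.
Loho and Smith conjectured that a linkage matching field is polyhedral exactly when it has the
\emph{compatible right submatching property} \cite[Conjecture 5.7]{LS}.
We take this property in the following form, for which the conjecture fails.
\begin{enumerate}
\item[(R)] Let $I\subseteq[d]$ and $J\subseteq[n]$ satisfy $|I|=|J|+1$. Consider the partial
matchings from subsets of $I$ onto $J$ which lie in members of $\Lambda$.
Their union is a forest compatible with every member of $\Lambda$.
\end{enumerate}

\begin{proposition}\label{p:LS}
For $(d,n)=(7,10)$ there is a linkage matching field which satisfies \textup{(R)} and is not polyhedral.
\end{proposition}

\begin{proof}
Let $\Lambda$ consist of the matchings in the trees presenting $\mc D$, in Example \ref{x:two}
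with $p=0$. The face of the hypersimplex on $d+1$ columns is a simplex, so it lies in one
facet of any matroid subdivision. Hence $\Lambda$ is linkage.

Suppose that $\Lambda$ comes from a triangulation. Each $\mu_k$ lies in a member of $\Lambda$.
Each pair of edges considered before \eqref{e:two} extends within $T$ to a matching, except
when its two columns are the neighbours of row $0$. In that case it lies in the union of two
matchings of $T$ inside the $d+1$ columns $L\cup\{u,u'\}$. So each pair lies in a simplex of
the triangulation. Thus \eqref{e:one} and \eqref{e:two} hold, which we have seen is impossible.

For (R), let $\nu_1,\dots,\nu_r$ be the partial matchings in question, and let $\lambda\in\Lambda$.
The $\nu_t$ have minimal $A$-weight for their endpoints. So they lie in one cell of
$\mc S(A|_{I\times J})$, by the first paragraph applied to the transposed submatrix.
Suppose that three of the $\mu_k$ occur in the $\nu_t$. Then this cell contains $H$,
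and $|J|\ge5$, so $J$ contains some $l_e$. In a cell containing $H$, the only possible
neighbour of $l_e$ is $e$. So every $\nu_t$ uses $(e,l_e)$, which excludes two of the four $\mu_k$.
Therefore at most two of the $\mu_k$ occur in the $\nu_t$.
At most one occurs in $\lambda$, by Lemma \ref{l:visible}.

Any three of the cycles $C_k$ are linearly independent. So some small generic perturbation
$A'$ of $A$ makes $\mu_k$ lighter than $\bar\mu_k$ for all the $\mu_k$ which occur.
By Lemma \ref{l:visible}, each of $\nu_1,\dots,\nu_r,\lambda$ is tied for minimal
$A$-weight only through a $\mu_k$ which it contains. Hence all are minimal for $A'$.
Thus the $\nu_t$ lie in one simplex of the triangulation $\mc S(A')$, and $\lambda$ lies in
a simplex too. Now (R) follows from $(*)$.
\end{proof}

\begin{thebibliography}{CLY}
\bibitem[BS]{BS} L. J. Billera and B. Sturmfels, \emph{Fiber polytopes}, Ann. of Math. \textbf{135} (1992).
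\bibitem[Bo]{Bo} J. A. Bondy, \emph{Presentations of transversal matroids}, J. London Math. Soc. (2) \textbf{5} (1972).
\bibitem[BW]{BW} J. A. Bondy and D. J. A. Welsh, \emph{Some results on transversal matroids and constructions for identically self-dual matroids}, Quart. J. Math. Oxford \textbf{22} (1971).
\bibitem[Bon]{Bon} J. E. Bonin, \emph{An introduction to transversal matroids}, lecture notes, 2010.
\bibitem[BD]{BD} R. A. Brualdi and G. W. Dinolt, \emph{Characterizations of transversal matroids and their presentations}, J. Combin. Theory Ser. B \textbf{12} (1972).
\bibitem[CLY]{CLY} M. Celaya, G. Loho and C. H. Yuen, \emph{Oriented matroids from triangulations of products of simplices}, arXiv:2005.01787.
\bibitem[FO]{FO} A. Fink and J. A. Olarte, \emph{Presentations of transversal valuated matroids}, J. London Math. Soc. (2) \textbf{105} (2022); arXiv:1903.08288.
\bibitem[FR]{FR} A. Fink and F. Rinc\'on, \emph{Stiefel tropical linear spaces}, J. Combin. Theory Ser. A \textbf{135} (2015); arXiv:1305.6329.
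\bibitem[HJS]{HJS} S. Herrmann, M. Joswig and D. Speyer, \emph{Dressians, tropical Grassmannians, and their rays}, Forum Math. \textbf{26} (2014).
\bibitem[HRS]{HRS} B. Huber, J. Rambau and F. Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. \textbf{2} (2000).
\bibitem[Ka]{Ka} M. Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. \textbf{16} (1993).
\bibitem[LS]{LS} G. Loho and B. Smith, \emph{Matching fields and lattice points of simplices}, Adv. Math. \textbf{370} (2020); arXiv:1804.01595.
\bibitem[Ri]{Ri} F. Rinc\'on, \emph{Local tropical linear spaces}, Discrete Comput. Geom. \textbf{50} (2013).
\bibitem[SZ]{SZ} B. Sturmfels and A. Zelevinsky, \emph{Maximal minors and their leading terms}, Adv. Math. \textbf{98} (1993).
\end{thebibliography}

\end{document}
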